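\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Quasi-collision trajectories in the 3-centre problem:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the planar 3-centre problem with two equal centres and a weak
third one, at small negative energy. Dimare proved that it has uniformly
hyperbolic sets of trajectories which shadow chains of periodic orbits of
the 2-centre problem with prescribed rotation numbers, provided that the
third centre lies in a dense open set depending on these numbers. We give a
short proof. The 2-centre problem is reduced to one scalar equation, which
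is monotone in the separation constant and analytic up to zero energy.
Monotonicity gives the periodic orbits and their nondegeneracy, and the
identity theorem keeps them away from the two main centres. As in the
original proof, the last step is the shadowing theorem of Bolotin and
MacKay. The new argument also shows that the only exceptional position of
the third centre is the midpoint of the other two.

\vskip 0.3cm
\noindent
{\bf keywords:} Centre problem, Collision arcs, Shadowing, Chaotic motion.
\end{abstract}

\section{Introduction}
Place two attracting centres of intensity $a>0$, the \emph{primaries}, at
$C_1=(1,0)$ and $C_2=(-1,0)$, and let $M=\R^2\setminus\{C_1,C_2\}$. A third
centre, of small intensity $\varepsilon>0$, is placed at $C\in M$. The
motion of a particle $P=(x,y)$ is governed by the Lagrangian and the energy
\[
L_\varepsilon=\frac{|\dot P|^2}{2}-W(P)+\frac{\varepsilon}{|P-C|}\,,\qquad
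H_\varepsilon=\frac{|\dot P|^2}{2}+W(P)-\frac{\varepsilon}{|P-C|}\,,
\]
where $W(P)=-a/|P-C_1|-a/|P-C_2|$. The system $(L_0)$ is Euler's integrable
2-centre problem.

At positive energy, Bolotin \cite{Bol1} showed that three centres destroy
analytic integrability. At small negative energy, Bolotin and Negrini
\cite{BN} found chaotic motions when the third centre is far away. Dimare
\cite{D} treated a weak third centre in generic position. Her trajectories
follow periodic orbits of $(L_0)$ through $C$, and switch from one to
another at near collisions with $C$. Later, Soave and Terracini \cite{ST}
obtained symbolic dynamics at small negative energy without a weak centre.
Their orbits are variational, and are coded by partitions of the centres
rather than by periodic orbits of $(L_0)$.

We give a simpler proof of Dimare's theorem. We keep her framework, which
is to apply the general shadowing theorem of Bolotin and MacKay
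\cite{BM1,BM2} to arcs of periodic orbits. That theorem is the only
non-elementary result quoted here, as it is in \cite{D}. The task is to
construct the arcs, to show that they miss the primaries, and to show that
they are nondegenerate. We do this with one scalar differential equation
and two observations.

First, at fixed energy the right-hand side of the equation decreases with
the separation constant. This gives the periodic orbits, and also the
nondegeneracy of every return to $C$. We need neither the theory of
elliptic integrals nor a discussion of early returns to $C$. (The
nondegeneracy computation in \cite[\S5.1]{D} is written for arcs that cover
a whole period.)

Second, the orbits with a given rotation number form an analytic family.
It starts at zero energy and, as the energy decreases, shrinks onto the
segment $C_1C_2$. If its collision orbits passed through $C$ at energies
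accumulating at zero, they would do so along the whole family, and $C$
would lie on the segment. This replaces the genericity argument of
\cite{D} and gives an explicit set of admissible positions.

The facts about $(L_0)$ behind these observations are known. The
substitution in Section~\ref{periodic} is the classical reduction to
Legendre form, which also underlies the period formulas of \cite{D}. The
idea of perturbing from zero energy is in \cite{BN,D}. For the monotonicity
of the periods see \cite{D,DM,Pi}, and for the bifurcation diagram and the
families of resonant tori see \cite{WDR,DM,Kim}. We prove all that we use.
As far as we know, the arguments for Propositions~\ref{primaries}
and~\ref{nondeg} are new in this problem.

Section~\ref{statements} contains the statements. We find the periodic
orbits in Section~\ref{periodic}, cut them into collision arcs in
Section~\ref{arcs}, and finish the proof in Section~\ref{final}. The
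appendix, which the proof does not need, treats the positions of $C$
between the primaries.

\section{Definitions and statements.}
\label{statements}
Fix an energy $E$ with $W(C)<E<0$, and let $\Sigma$ be the circle of
velocities at $C$ with $H_0=E$. For $v\in\Sigma$, let $f(v,t)$ be the
position at time $t$ of the solution of $(L_0)$ that leaves $C$ with
velocity $v$.

A \emph{collision arc} is a solution $\gamma:[0,T]\to M$ of $(L_0)$, of
energy $E$ and with nowhere vanishing velocity, which is at $C$ exactly for
$t=0$ and $t=T$. It is \emph{nondegenerate} if the differential of $f$, as
a map on $\Sigma\times\R$, is invertible at $(\dot\gamma(0),T)$.
Equivalently, the system $f(v,T)=C$, $H_0(C,v)=E$ has maximal rank, which
is one form of the nondegeneracy condition of \cite{BM1}; see also
\cite[\S4]{Bol2}. A \emph{collision chain} is a sequence of collision arcs
$\gamma_k:[0,T_k]\to M$, $k\in\Z$, such that
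$\dot\gamma_k(T_k)\neq\pm\dot\gamma_{k+1}(0)$ for all $k$.

\begin{theorem}[Bolotin and MacKay \cite{BM1,BM2}]
\label{BM}
Let $K$ be a finite set of nondegenerate collision arcs of energy $E$.
There are $\varepsilon_0,B,B'>0$ such that, for every
$\varepsilon\in(0,\varepsilon_0)$ and every collision chain $(\gamma_k)$
with $\gamma_k\in K$, the system $(L_\varepsilon)$ has a trajectory
$\gamma:\R\to M\setminus\{C\}$ of energy $E$, unique up to a time shift,
which shadows the chain. Precisely, there are times $t_k$ with
$|t_{k+1}-t_k-T_k|\le B\varepsilon$ and
\begin{equation}
\label{shadow}
\mathrm{dist}\bigl(\gamma(t),\gamma_k([0,T_k])\bigr)\le B\varepsilon\,,
\quad |\gamma(t)-C|\ge B'\varepsilon
\qquad (t_k\le t\le t_{k+1}).
\end{equation}
These trajectories form a uniformly hyperbolic invariant set, on which the
flow is a suspension of the shift on collision chains.
\end{theorem}

The \emph{class} of a periodic orbit of $(L_0)$ is its rotation number. We
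define it in Subsection~\ref{regularisation}, in agreement with \cite{D}.

\begin{theorem}
\label{main}
Let $X\subset M$ be the complement in $\R^2$ of the closed segment
$C_1C_2$. Let $C\in X$, and let $I\subset\Q^+$ be finite. There is $E_0>0$
such that for each $E\in(-E_0,0)$ there are $\varepsilon_0,B,B'>0$ with the
following property. For every $\varepsilon\in(0,\varepsilon_0)$ and every
sequence $(q_k)\in I^{\Z}$, the system $(L_\varepsilon)$ has a trajectory
of energy $E$ which shadows, in the sense of \eqref{shadow}, a collision
chain whose $k$-th arc is a piece of a periodic orbit of $(L_0)$ of class
$q_k$ through $C$. The invariant set formed by these trajectories is
uniformly hyperbolic.
\end{theorem}

Since $X$ is open and dense in $M$, this contains \cite[Theorem~3]{D}, with
$X_I=X$ for every $I$.

\section{Periodic orbits of the 2-centre problem.}
\label{periodic}

\subsection{Regularisation.}
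\label{regularisation}
The elliptic coordinates $x+iy=\cosh(\xi+i\phi)$, with
$(\xi,\phi)\in\R\times\R/2\pi\Z$, assign to each point the two pairs
$\pm(\xi,\phi)$. They are local coordinates except at the primaries, where
$\xi=0$ and $\phi\in\pi\Z$. The segment $C_1C_2$ is $\{\xi=0\}$. With
$\rho=\cosh^2\xi-\cos^2\phi$ we have
\[
\rho\,(H_0-E)=\tfrac12(p_\xi^2+p_\phi^2)-2a\cosh\xi-E\rho\,,
\]
and the variables separate. Put $E=-2ah$, and let a prime denote the
derivative with respect to the time $\tau$ given by
$d\tau=2\sqrt a\,dt/\rho$. The motions of energy $E$ are then described by
\begin{equation}
\label{separated}
\xi'^2=\cosh\xi-h\cosh^2\xi-A\,,\qquad \phi'^2=A+h\cos^2\phi\,,
\end{equation}
where $A$ is the separation constant. A regularised motion is a solution of
$(L_0)$ as long as it does not meet a primary. We take the parameters in
the triangle
\[
\cP=\{(h,A):\ h\ge0,\ A>0,\ A+h<1\}.
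\]
For $h>0$, the variable $\xi$ oscillates between two simple zeros of
$\xi'^2$, with some period $T_\xi$, and $\phi$ makes a full turn in some
time $T_\phi$. The motion has \emph{class} $q\in\Q^+$ if $T_\phi=qT_\xi$.
(In the notation of \cite{D}, $A=A_1$ and $h=\beta A_1$.) Replacing
$(\xi,\phi)$ by $(-\xi,-\phi)$ if necessary, we always take $\phi'>0$.

\subsection{The scalar equation.}
Set
\[
\delta=\sqrt{1-4Ah}\,,\quad \lambda=\delta+A-h\,,\quad \mu=\delta-A+h\,,
\quad r=\sqrt{\frac{\lambda}{1+A+h}}\,.
\]
Then $\lambda\mu=1-(A+h)^2$ and $\lambda+\mu=2\delta$, so $\lambda,\mu>0$
on $\cP$. In the coordinate $z=\tanh(\xi/2)\in(-1,1)$, the first equation
of \eqref{separated} reads
\begin{align*}
4z'^2&=(1-A-h)+2(A-h)z^2-(1+A+h)z^4\\
&=(r^2-z^2)\bigl(\mu+(1+A+h)z^2\bigr).
\end{align*}
So the oscillation is $z=r\sin\psi$, where
\[
\psi'=F(\psi):=\tfrac12\sqrt{\mu+\lambda\sin^2\psi}\,,\qquad
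\phi'=G(\phi):=\sqrt{A+h\cos^2\phi}\,.
\]
The periods are $T_\xi=\int_0^{2\pi}d\psi/F$ and
$T_\phi=\int_0^{2\pi}d\phi/G$, and the orbits are given by
\begin{equation}
\label{scalar}
\frac{d\psi}{d\phi}=R(\psi,\phi;h,A):=\frac{F(\psi)}{G(\phi)}\,,
\qquad z=r\sin\psi\,.
\end{equation}
We use these formulas also for $h=0$.

\begin{lemma}
\label{basic}
The functions $r,F,G$ are positive and real analytic for $(h,A)$ in a
neighbourhood of $\cP$, and $R$ is $\pi$-periodic in $\psi$ and in $\phi$.
If $h=0$, then $r=1$ for all $A$. On $\cP$ we have
\[
\partial_AF\le0<\partial_AG\,,\qquad\text{hence}\qquad
\partial_AR<0\,,\quad \partial_A(T_\phi/T_\xi)<0\,.
\]
\end{lemma}

\begin{proof}
We have $4F^2=\delta(1+\sin^2\psi)-(A-h)\cos^2\psi$ and
$\partial_A\delta=-2h/\delta\le0$, so $\partial_AF\le0$. The rest is read
off from the formulas.
\end{proof}

In particular, the solutions of \eqref{scalar} exist for all $\phi$ and
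depend analytically on the initial value and on $(h,A)$, up to and
including $h=0$.

\subsection{The family of a given class.}

\begin{lemma}
\label{family}
For each $q\in\Q^+$ there are $h_q>0$ and a real analytic function $A_q$ on
$[0,h_q)$ such that $A_q(h)$ is the only $A$ with $(h,A)\in\cP$ and
$T_\phi=qT_\xi$. Moreover,
\[
\inf_{0\le h<h_q}r(h,A_q(h))=0\,.
\]
\end{lemma}

\begin{proof}
The functions $\lambda,\mu,r$ extend continuously to the closure of $\cP$.
Near a point of the closure, $T_\phi$ tends to infinity if $A=0$ there and
is bounded otherwise. Likewise, $T_\xi$ tends to infinity if $\mu=0$ there
and is bounded otherwise. Since $A=0$ implies $\mu=1+h>0$,
\begin{equation}
\label{ends}
T_\phi/T_\xi\to\infty\ \text{ at points with }A=0\,,\qquad
T_\phi/T_\xi\to0\ \text{ at points with }\mu=0\,.
\end{equation}
For $h=0$ we have $\mu=1-A$, so $T_\phi/T_\xi$ takes the value $q$ at some
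$A\in(0,1)$. By Lemma~\ref{basic} and the implicit function theorem, this
solution continues analytically to a maximal interval $[0,h_q)$, and it is
the only solution for each $h$.

Take a limit point of $(h,A_q(h))$ as $h\to h_q$. It is not in $\cP$, by
maximality, and it has $A>0$ and $\mu>0$, by \eqref{ends}. Hence $A+h=1$
there, so $\lambda\mu=0$. Thus $\lambda=0$ and $r=0$.
\end{proof}

Write $q=m/n$ in lowest terms. For $A=A_q(h)$ we have $nT_\phi=mT_\xi$, so
every solution of \eqref{scalar} satisfies
\begin{equation}
\label{closed}
\psi(\phi+2\pi n)=\psi(\phi)+2\pi m\,.
\end{equation}

\section{The collision arcs.}
\label{arcs}
Fix $C\in X$ and $q=m/n$.

\subsection{Orbits through the third centre.}
\label{four}
Let $(z_0,\phi_0)$ be one of the two pairs of coordinates of $C$, so that
$0<|z_0|<1$. For $(h,A)$ near $(0,A_q(0))$ we have $r>|z_0|$, because $r=1$
at $h=0$. Let $\psi_0$ be either $\arcsin(z_0/r)$ or $\pi-\arcsin(z_0/r)$.
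Denote by $\psi(\phi;h,A)$ the solution of \eqref{scalar} with value
$\psi_0$ at $\phi_0$, and put $z(\phi;h,A)=r\sin\psi(\phi;h,A)$.

We have made two binary choices. For small $h>0$ and $A=A_q(h)$, they give
all the motions of class $q$ and energy $-2ah$ that start at $C$. There are
four, and they are periodic by \eqref{closed}. In a fixed chart at $C$
their initial velocities are $(\pm z',\pm\phi')$, with both components
nonzero. In the plane they are therefore $\pm v_q$ and $\pm w_q$, with
$v_q\ne\pm w_q$.

\subsection{Avoiding the primaries.}

\begin{proposition}
\label{primaries}
For all sufficiently small $h>0$, none of the four motions meets a primary.
\end{proposition}

\begin{proof}
Consider one of them. For $0\le h<h_q$ and $A=A_q(h)$, let $\Psi(\phi;h)$
be the solution of \eqref{scalar} with $\Psi(0;h)=0$, and put
\[
g_j(h)=r(h,A_q(h))^2\sin^2\Psi(\phi_0-j\pi;h)-z_0^2\,,
\qquad j=1,\dots,2n\,.
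\]
Each $g_j$ is analytic on $[0,h_q)$, the endpoint $0$ included. It is
negative somewhere, by Lemma~\ref{family} and because $z_0\neq0$. By the
identity theorem its zeros cannot accumulate at $0$. So no $g_j$ vanishes
for small $h>0$.

If the motion meets a primary, then $\psi(j\pi)=k\pi$ for some integers
$j,k$, and by \eqref{closed} we may take $1\le j\le2n$. Since $R$ is
$\pi$-periodic in both variables, uniqueness gives
$\psi(\phi)=\Psi(\phi-j\pi;h)+k\pi$. At $\phi=\phi_0$ this yields
$g_j(h)=0$, which is impossible for small $h>0$.
\end{proof}

The four motions are thus periodic orbits of $(L_0)$, and their velocity
never vanishes because $\phi'>0$. We stop each of them at its first return
to $C$. This gives four collision arcs, the \emph{arcs of class $q$}.

\begin{remark}
For the statement in \cite{D} alone, one can do without the last assertion
of Lemma~\ref{family} and use continuity in place of the identity theorem.
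It suffices to require $g_j(0)\ne0$ for all $j$, all $q\in I$ and both
pairs of coordinates of $C$. This condition is open, and it excludes
finitely many points of each line $\phi_0=\text{const}$. This is in
substance the genericity argument of \cite{D}.
\end{remark}

\section{Nondegeneracy and change of direction.}
\label{final}

\subsection{Nondegeneracy.}

\begin{proposition}
\label{nondeg}
For all sufficiently small $h>0$, the four arcs of class $q$ are
nondegenerate.
\end{proposition}

\begin{proof}
Consider one of them. By \eqref{closed}, it ends at a value $\phi_1$ in the
finite set
\[
S=\{\phi\in(\phi_0,\phi_0+2\pi n]:\ \phi\equiv\pm\phi_0\bmod 2\pi\},
\]
and $z(\phi_1)^2=z_0^2$. The set $S$ does not depend on $h$.

First let $h=0$. Then $r=1$, and $\psi_0$ does not depend on $A$. Hence
$\eta=\partial_A\psi$ solves
\[
\frac{d\eta}{d\phi}=(\partial_\psi R)\,\eta+\partial_AR\,,\qquad
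\eta(\phi_0)=0\,.
\]
Since $\partial_AR<0$, variation of constants gives $\eta<0$ for
$\phi>\phi_0$. For such $\phi$, the derivative $\partial_Az=\eta\cos\psi$
vanishes only where $z^2=1$. As $z_0^2<1$, it follows that
\[
\bigl(z^2-z_0^2,\ \partial_Az\bigr)\neq(0,0)
\qquad\text{at every }\phi\in S\,.
\]
These are finitely many open conditions on $(h,A)$. They hold at
$(0,A_q(0))$, and therefore at $(h,A_q(h))$ for small $h>0$. At the end of
the arc the first entry is zero, so $\partial_Az\ne0$ there.

Now fix such an $h$, and let $(A,\phi)$ vary near $(A_q(h),\phi_1)$. The
corresponding solution of $(L_0)$ leaves $C$ with a velocity
$v(A)\in\Sigma$ and reaches the angle $\phi$ at a time $t(A,\phi)$. Both
functions are smooth. In the coordinates $(z,\phi)$ near the endpoint,
\[
f\bigl(v(A),t(A,\phi)\bigr)=\bigl(z(\phi;h,A),\phi\bigr).
\]
The right-hand side has Jacobian $\partial_Az\neq0$. By the chain rule,
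$df$ is invertible.
\end{proof}

\subsection{Change of direction.}
\label{direction}
The arcs of class $q$ leave $C$ with the four velocities $\pm v_q,\pm w_q$.
Time reversal preserves the energy and the class, so it permutes these
arcs. Hence their final velocities are the same four vectors. Any given
vector differs from both $\pm v_q$ or from both $\pm w_q$. Consequently,
in a collision chain, any collision arc of energy $E$ can be followed by at
least two arcs of class $q$, and preceded by at least two.

\subsection{Proof of Theorem~\ref{main}.}
Since $I$ is finite, there is $h_0>0$ such that
Propositions~\ref{primaries} and~\ref{nondeg} apply to all $q\in I$ and all
$h\in(0,h_0)$. Put $E_0=2ah_0$. For $E\in(-E_0,0)$, let $K$ be the set of
the arcs of energy $E$ and of classes $q\in I$. It consists of $4|I|$
nondegenerate collision arcs.

Given $(q_k)\in I^{\Z}$, choose an arc $\gamma_0$ of class $q_0$. By
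Subsection~\ref{direction} we can continue it, one arc at a time in both
directions, to a collision chain in which $\gamma_k$ has class $q_k$.
Theorem~\ref{BM}, applied to $K$, provides the shadowing trajectories, the
estimates \eqref{shadow} and the uniform hyperbolicity. \qed

\begin{remark}
Every arc in $K$ has at least $2|I|$ possible successors and predecessors.
So the shift on collision chains has topological entropy at least
$\log(2|I|)$.
\end{remark}

\appendix
\section{A third centre between the primaries.}
The following complement shows that the exceptional positions are isolated
but not always absent. This answers a question left open in
\cite[\S4.2]{D}.

\begin{proposition}
The conclusion of Theorem~\ref{main} holds for every $C\in M$ other than
the origin $O$. For $C=O$ it holds if and only if every $q\in I$, written
in lowest terms, has an odd numerator.
\end{proposition}

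\begin{proof}
Let $z_0=0$ and $\phi_0\notin\pi\Z$. The hypothesis $z_0\ne0$ was used only
to show that no $g_j$ vanishes identically. Suppose that $g_j\equiv0$, and
put $\varphi=\phi_0-j\pi$. Then $\Psi(\varphi;h)=k\pi$, with an integer $k$
that does not depend on $h$. Hence
$\int_0^\varphi d\phi/G=kT_\xi/2=kT_\phi/(2q)$. In terms of
$\beta=h/A_q(h)$, which fills a right neighbourhood of $0$, this reads
\[
\int_0^\varphi\frac{d\phi}{\sqrt{1+\beta\cos^2\phi}}
=\frac kq\int_0^\pi\frac{d\phi}{\sqrt{1+\beta\cos^2\phi}}\,.
\]
The terms of order $0$ and $1$ in $\beta$ give $\varphi=k\pi/q$ and
$\sin2\varphi=0$. So $\varphi$ is an odd multiple of $\pi/2$, which means
that $C=O$. Moreover $2kn/m$ is an odd integer, so $m$ is even.

Conversely, let $m$ be even, so that $n$ is odd. A motion of class $q$ that
starts at $O$ has $\psi\in\pi\Z$ and $\phi\in\pi/2+\pi\Z$ initially. In the
time $mT_\xi/4=nT_\phi/4$ these angles increase by $m\pi/2$ and $n\pi/2$.
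Both are then in $\pi\Z$, so the particle is at a primary. Hence no
periodic orbit of $(L_0)$ of class $q$ passes through $O$.
\end{proof}

\end{document}
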